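\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=(\Roman*),ref=(\Roman*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title[Optimal polynomial partitioning]{Optimal Polynomial Partitioning for Pfaffian, O-minimal and Arbitrary Sets}
\author{Claude}
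\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $\gamma\subseteq\R^n$, let $h_\gamma(D)$ be the dimension of the space of polynomials of degree at most $D$ restricted to $\gamma$. We prove that for every finite collection $\Gamma$ of \emph{arbitrary} subsets of $\R^n$ there is a non-zero polynomial $P$ of degree at most $D$ such that each connected component of $\R^n\setminus Z(P)$ meets $O_n(D^{-n}\sum_{\gamma} h_\gamma(D))$ members of $\Gamma$. For every set, this bound is attained by a collection of its translates. It follows that the partitioning theorems of Lotz, Natarajan and Vorobjov for semi-Pfaffian sets extend to Noetherian functions, need no algebraic independence, and have optimal exponents. It also follows that Guth's bound $O(|\Gamma|D^{k-n})$ for $k$-dimensional sets fails in every o-minimal expansion of the real field other than the semi-algebraic one. We then show that the failure is confined to a very thin wall. Outside the $\delta$-neighbourhood of $Z(P)$, and within distance $1/\delta$ of the origin, Guth's bound holds up to a power of $\log(1/\delta)$ for sub-Pfaffian sets of any order, and up to $\delta^{-\eps}$ in any o-minimal structure. One polynomial serves for all $\delta$.
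\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A non-zero polynomial $P$ of degree at most $D$ divides $\R^n$ into its zero set $Z(P)$ and $O(D^n)$ \emph{cells}, the connected components of $\R^n\setminus Z(P)$. Guth and Katz \cite{GK} showed that $P$ can be chosen so that each cell contains an $O(D^{-n})$ fraction of a given finite set. Guth \cite{Gut15} extended this to a collection $\Gamma$ of $k$-dimensional real algebraic sets of bounded complexity, with $O(|\Gamma|D^{k-n})$ members meeting each cell. These theorems underlie much of modern incidence geometry.

It is natural to ask for the same theorem for sets definable in an o-minimal structure, by which we always mean an o-minimal expansion of the real field \cite{vdD}. Guth's proof uses the fact that a $k$-dimensional algebraic set meets $O(D^k)$ cells \cite{BB,ST}, and the examples of \cite{BLN} show that B\'ezout-type estimates can fail badly for definable sets. Lotz, Natarajan and Vorobjov, who discuss this open problem, obtained the following result from Khovanski\u{\i}'s theory \cite{Kho}. The terminology is recalled in Section~\ref{sec:defs}.

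\begin{theorem}[{\cite[Theorem 1.4]{LNV}}]\label{thm:LNV}
Let $\Gamma$ be a collection of $k$-dimensional semi-Pfaffian sets in $\R^n$ of order $r$ and bounded format, and let $D\ge1$.
\begin{enumerate}
\item Some non-zero polynomial of degree at most $D$ has $O(|\Gamma|D^{k+r-n})$ members of $\Gamma$ meeting each cell.
\item Suppose that the members of $\Gamma$ share an algebraically independent Pfaffian chain. Then there is a non-zero Pfaffian function $f$ of degree at most $D$ over this chain such that each connected component of $\{f\ne0\}$ meets $O(|\Gamma|D^{k-n})$ members.
\end{enumerate}
For $k=0$ the two bounds improve to $O(|\Gamma|D^{-n})$ and $O(|\Gamma|D^{-n-r})$.
\end{theorem}

For $k\ge1$, part (I) says nothing once $r\ge n-k$, while the number of components in part (II) is only bounded by $O(D^{n+r})$. In this paper we determine exactly what polynomial partitioning can achieve for non-algebraic sets, and we show how Guth's exponent can be recovered with $O(D^n)$ cells.

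\subsection{Results: Partitioning Theorems}

The \emph{Hilbert function} $h_S(D)$ of a set $S\subseteq\R^n$ is the dimension of the space of restrictions to $S$ of real polynomials of degree at most $D$. Our first theorem says that this quantity alone governs polynomial partitioning. No tameness is assumed.

\begin{theorem}[Polynomial partitioning of arbitrary sets]\label{thm:universal}
There are constants $c,C>0$, depending only on $n$, such that the following holds for every $D\ge1$.
\begin{enumerate}
\item\label{univ:up} For every collection $\Gamma$ of subsets of $\R^n$ there is a non-zero polynomial of degree at most $D$, each of whose cells meets at most
\[
\frac{C}{D^n}\sum_{\gamma\in\Gamma}h_\gamma(D)
\]
members of $\Gamma$.
\item\label{univ:low} For every $S\subseteq\R^n$ there are arbitrarily large collections $\Gamma$ of translates of $S$ such that every non-zero polynomial of degree at most $D$ has a cell meeting at least $cD^{-n}\sum_{\gamma\in\Gamma}h_\gamma(D)$ members of $\Gamma$.
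\end{enumerate}
\end{theorem}

For instance, translates of the plane curve $y=e^x$ cannot in general be partitioned by more than a constant factor, whatever the degree. The next theorem locates this obstruction very close to $Z(P)$ or very far from the origin. Distances are taken in the maximum norm, and logarithms are to base $2$.

\begin{definition}[Cores]
For $0<\delta\le1/2$, the \emph{$\delta$-core} of a cell $O$ of $P$ is
\[
O^\delta:=\{x\in O:\ \operatorname{dist}(x,Z(P))>\delta,\ \|x\|\le1/\delta\}.
\]
\end{definition}

The cores exhaust the cell as $\delta\to0$. By Theorem~\ref{thm:wongkew}, the $\delta$-cores cover the unit cube except for a set of volume $O(D\delta)$.

\begin{theorem}[Guth's exponent for Pfaffian and o-minimal sets]\label{thm:core}
Let $\Gamma$ be a collection of sub-Pfaffian sets in $\R^n$ of dimension at most $k$, order at most $r$ and format at most $F$. The chains may differ from set to set. For every $D\ge1$ there is a non-zero polynomial $P$ of degree at most $D$ with both of the following properties, where $C=C(F)$.
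\begin{enumerate}
\item\label{core:thin} Each cell of $P$ meets at most $C|\Gamma|D^{k+r-n}$ members of $\Gamma$.
\item\label{core:thick} For every $0<\delta\le1/2$, the number of members of $\Gamma$ meeting the $\delta$-core of any one cell is at most
\[
C\log^C(1/\delta)\,\frac{|\Gamma|}{D^{n-k}}.
\]
\end{enumerate}
Suppose instead that $\Gamma$ is drawn from a family $\F$ of sets of dimension at most $k$ that is definable in an o-minimal structure, and let $\eps>0$. Then there is a non-zero $P$ of degree at most $D$ satisfying \ref{core:thick} with $C(\F,\eps)\,\delta^{-\eps}$ in place of $C\log^C(1/\delta)$.
\end{theorem}

Thus the polynomial of Theorem~\ref{thm:LNV}(I) can be chosen so that, on the cores, the order $r$ disappears from the exponent of $D$. For walls of thickness $\delta=D^{-A}$, with any fixed $A$, the loss against Guth's theorem is a power of $\log D$ in the Pfaffian case and $D^\eps$ in general.

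For entire cells, both parts of Theorem~\ref{thm:LNV} hold under much weaker hypotheses. The chain need be neither triangular nor algebraically independent. For a chain $\vec q$ of order $r$, let $\tau\le r$ be the transcendence degree of $\R(x,\vec q\,)$ over $\R(x)$.

\begin{theorem}[Noetherian partitioning]\label{thm:noeth}\leavevmode
\begin{enumerate}
\item\label{noeth:poly} For sub-Noetherian sets there is still a polynomial satisfying Theorem~\ref{thm:core}\ref{core:thin}. If the sets share one chain, then $r$ may be replaced by $\tau$, with $C$ depending also on the chain.
\item\label{noeth:func} Let $\vec q$ be any Noetherian chain on a connected open set $\U\subseteq\R^n$. Let $\Gamma$ be a collection of semi-Noetherian sets over $\vec q$, of dimension at most $k$ and format at most $F$. For every $D\ge1$ there is a Noetherian function $f\not\equiv0$ of degree at most $D$ over $\vec q$ such that each connected component of $\U\setminus Z(f)$ meets at most $C(F)|\Gamma|D^{k-n}$ members of $\Gamma$. If each member has at most $F$ points, the bound is $C(F)|\Gamma|D^{-n-\tau}$.
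\end{enumerate}
\end{theorem}

\begin{theorem}[Optimality]\label{thm:sharp}
Let $k,r\ge1$ and $k+r\le n$. There is $c=c(n)>0$ such that, for every $D\ge2$, each of the following holds for some collection $\Gamma$ of $k$-dimensional semi-Pfaffian sets in $\R^n$. The sets share a chain of order at most $r$, and their format is bounded in terms of $n$.
\begin{enumerate}
\item\label{sharp:poly} Every non-zero polynomial of degree at most $D$ has a cell meeting at least $c|\Gamma|D^{k+r-n}$ members.
\item\label{sharp:func} For every non-zero Pfaffian function $f$ of degree at most $D$ over the chain, some connected component of $\{f\ne0\}$ meets at least $c|\Gamma|D^{k-n}$ members.
\item\label{sharp:log} There is $\delta\le2^{-D}$ such that every non-zero polynomial of degree at most $D$ has a $\delta$-core meeting at least $c\log^c(1/\delta)\,|\Gamma|D^{k-n}$ members.
\end{enumerate}
In each case $|\Gamma|$ may be taken arbitrarily large.
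\end{theorem}

The main step is a two-sided estimate for the number of cells that a set can meet. Let $b_S(D)$ be the maximum, over non-zero polynomials $P$ of degree at most $D$, of the number of cells of $P$ that meet $S$.

\begin{theorem}[Barone--Basu type bound for arbitrary sets]\label{thm:cells}
There are $c,C>0$, depending only on $n$, such that for every $S\subseteq\R^n$ and $D\ge1$,
\[
c\,h_S(D)\le b_S(D)\le C\,h_S(D).
\]
\end{theorem}

The argument of \cite{LNV} counts the connected components of $S\setminus Z(P)$. There can be infinitely many of these, already for the Noetherian curve $y=\sin x$. We instead take one point of $S$ in each cell and repeatedly double this finite set by small translations, until the bound on the total number of cells in $\R^n$ applies.

\begin{remark}[Earlier work]
Hilbert functions were used to partition points on a variety in \cite{BS,FPSSZ,Wal}. Walsh \cite{Wal} proved that an irreducible variety $V$ meets $O_n(\deg V\cdot D^{\dim V})$ cells, and this is the closest precedent for the upper bound in Theorem~\ref{thm:cells}. The passage from a count of cells to a partition is Guth's \cite{Gut15}. Several collections were partitioned simultaneously in \cite{BBZ}. Removing a neighbourhood of $Z(P)$ is standard in harmonic analysis \cite{Gut16}, where it has been combined with Taylor approximation of curved tubes \cite{GHI}. Bickerton et al.\ \cite{Bic} showed by interpolation that the dependence of Khovanski\u{\i}'s bound on the degrees is sharp. Their result concerns numbers of zeros, whereas Theorem~\ref{thm:sharp} rules out every choice of partitioning function.
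\end{remark}

\subsection{Results: Applications of Partitioning Theorems}

Section~\ref{sec:apps} contains two applications. First, we find the exact partitioning exponent of any class of sets closed under translation (Corollary~\ref{cor:exponent}). This answers the o-minimal polynomial partitioning problem in its literal form: Guth's theorem holds in an o-minimal structure if and only if all its definable sets are semi-algebraic (Corollary~\ref{cor:omin}).

Second, we show that the counterexamples are unstable. After a tiny random translation of each set, Guth's exponent holds for entire cells, up to a logarithmic or subpolynomial factor (Theorem~\ref{thm:random}).

\section{Preliminaries}

\begin{notation}
Collections are finite and may contain repetitions. Degree bounds such as $D$ are positive integers, and $[m]=\{1,\dots,m\}$. The positive constants $c,C$ may change from line to line, and depend only on the parameters allowed in the statement being proved. The dimension of a set is the largest dimension of a $C^1$ submanifold contained in it.
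\end{notation}

\subsection{Basic Definitions}\label{sec:defs}

\begin{definition}[Noetherian and Pfaffian functions]
Let $\U\subseteq\R^p$ be open and connected. A \emph{Noetherian chain} of \emph{order} $r$ and \emph{chain-degree} $\alpha$ is a tuple $\vec q=(q_1,\dots,q_r)$ of analytic functions on $\U$ such that
\[
\partial q_j/\partial x_i=P_{ij}(x,q_1(x),\dots,q_r(x))
\]
for polynomials $P_{ij}$ of degree at most $\alpha$. A \emph{Noetherian function of degree at most $\beta$} over $\vec q$ is a function $Q(x,\vec q(x))$, where $Q$ is a polynomial of degree at most $\beta$. The chain and the functions are \emph{Pfaffian} if each $P_{ij}$ is independent of $q_{j+1},\dots,q_r$. In the Pfaffian case we take $\U$ to be a product of open intervals, bounded or not.
\end{definition}

The restriction on the domain matters only for Theorems~\ref{thm:core}\ref{core:thick} and~\ref{thm:random}.

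\begin{definition}[Sets and formats]
A \emph{semi-Noetherian set} $X\subseteq\U$ is defined by a Boolean combination of sign conditions on $m$ Noetherian functions of degree at most $\beta$ over one chain. Its image $\pi(X)$ under a coordinate projection $\pi:\R^p\to\R^n$ is \emph{sub-Noetherian}; we allow $p=n$. These sets have \emph{order} $r$, and they have \emph{format at most $F$} if $p,r,\alpha,\beta,m\le F$. Semi-Pfaffian and sub-Pfaffian sets are defined in the same way from a Pfaffian chain. For $X\subseteq\U$ we write
\[
\widehat X:=\{(x,\vec q(x)):x\in X\}\subseteq\R^{p+r}.
\]
\end{definition}

Thus $h_{\widehat X}(D)$ is the dimension of the space of Noetherian functions of degree at most $D$ restricted to $X$. We call a non-empty set $\Lambda\subseteq\R^N$ \emph{irreducible} if the ideal of polynomials vanishing on it is prime. By the identity theorem, $\widehat\U$ is irreducible. Its ring of polynomial functions has transcendence degree $p+\tau$, so
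\begin{equation}\label{eq:hU}
\binom{D+p+\tau}{p+\tau}\le h_{\widehat\U}(D)\le\min\left\{(2D)^{p+r},\ C(\vec q\,)D^{p+\tau}\right\}.
\end{equation}

\subsection{Geometric and topological preliminaries}

\begin{theorem}[Oleinik--Petrovsky, Milnor, Thom; see {\cite[Theorem A.2]{ST}}]\label{thm:MT}
A non-zero polynomial of degree at most $D$ on $\R^n$ has at most $C(n)D^n$ cells.
\end{theorem}

\begin{theorem}[Wongkew \cite{Won}]\label{thm:wongkew}
Let $P\ne0$ have degree at most $D$, and let $0<t\le R/D$. The points of a cube of side $R$ in $\R^n$ that lie within distance $t$ of $Z(P)$ form a set of volume at most $C(n)DtR^{n-1}$.
\end{theorem}

\begin{theorem}[Guth {\cite[\S1]{Gut15}}]\label{thm:BU}
Let $Y=\prod_{j=1}^s\mathbb S^{2^{j-1}}$. For each non-empty $J\subseteq[s]$ let $f_J:Y\to\R$ be continuous, odd in the $j$-th factor for $j\in J$, and even in it for $j\notin J$. Then the functions $f_J$ have a common zero.
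\end{theorem}

We also use the ham sandwich theorem in the following form. Given $m$ finite sets and an $(m+1)$-dimensional space of polynomials, some non-zero element of the space is positive on at most half, and negative on at most half, of each set.

An \emph{$\ell$-chart} is a $C^\ell$ map $(0,1)^k\to\R^n$ whose partial derivatives of order at most $\ell$ are bounded by $1$. We need two versions of the Yomdin--Gromov parametrization theorem.

\begin{theorem}\label{thm:YG}
Let $X\subseteq(0,1)^n$ have dimension at most $k$, and let $\ell\ge1$.
\begin{enumerate}
\item\label{YG:PW} \textup{(Pila--Wilkie \cite[\S5]{PW})} If $X$ belongs to a definable family $\F$ in an o-minimal structure, then $X$ is covered by the images of at most $C(\F,\ell)$ $\ell$-charts.
\item\label{YG:BNZ} \textup{(Binyamini--Novikov--Zak \cite[\S1.2, \S3]{BNZ})} Suppose that $X$ is a projection of the intersection of a semi-Pfaffian set of format at most $F$ with a compact box inside the domain of its chain. For $0<\eta\le1/2$ there are at most $C(\ell\log(1/\eta))^C$ $\ell$-charts, with $C=C(F)$, such that every point of $X$ is within distance $\eta$ of one of their images.
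\end{enumerate}
\end{theorem}

\subsection{Auxiliary Tools}

The function $h_S(D)$ is monotone in $S$ and $D$ and subadditive under unions. It is unchanged by translating $S$ or taking its closure. We also need a standard doubling property.

\begin{lemma}\label{lem:doubling}
If $S\subseteq\R^N$ and $1\le d\le D$, then $h_S(D)\le(2D/d)^Nh_S(d)$.
\end{lemma}

\begin{proof}
Fix a graded monomial order. Let $\mathcal B$ be the set of exponents of the monomials that are not leading monomials of polynomials vanishing on $S$. Then $\mathcal B$ is closed under decreasing coordinates, and $h_S(D)=\#\{a\in\mathcal B:|a|\le D\}$. Put $t=\lceil D/d\rceil$. The map $a\mapsto\lfloor a/t\rfloor$ is at most $t^N$-to-one, and it sends this set into $\{a\in\mathcal B:|a|\le d\}$.
\end{proof}

The next lemma follows the stratification procedure of Gabrielov and Vorobjov \cite{GV}, with Hilbert's basis theorem in place of their multiplicity estimate. For a tuple $g=(g_1,\dots,g_t)$ of functions on $\U$, let
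\[
R(g):=\{x\in\U:\ g(x)=0,\ dg_1(x)\wedge\dots\wedge dg_t(x)\ne0\}.
\]
For the empty tuple, $R(g)=\U$.

\begin{lemma}\label{lem:strata}
A semi-Noetherian set $X\subseteq\U\subseteq\R^p$ of format at most $F$ is a union of at most $C(F)$ sets, each relatively open in some $R(g)$. Here $g$ is a tuple of at most $p$ Noetherian functions of degree at most $C(F)$ over the same chain.
\end{lemma}

\begin{proof}
By treating each sign condition separately and summing squares, we may assume that $X=Z(f)\cap\Omega$, with $\Omega$ open and $f$ of degree at most $2F$. Let $M(g)$ be the interior of $X\cap R(g)$ in $R(g)$.

Suppose that $g$ has length $t<p$ and that its entries have degree at most $E$. For $I\subseteq[p]$ with $|I|=t+1$, define
\[
\partial_Iu:=\det\frac{\partial(g_1,\dots,g_t,u)}{\partial(x_i)_{i\in I}}.
\]
The vector fields $\partial_I$ are tangent to the analytic manifold $R(g)$ and span its tangent spaces. For a word $w$ in the symbols $I$, let $\partial_w$ be the corresponding composition. The value $\partial_wf(x)$ is given by a universal polynomial in $x$, $\vec q(x)$, and the coefficients of the polynomials representing $f$, the $g_i$ and the $P_{ij}$. The ideal generated by these universal polynomials is finitely generated. So there is $\nu=\nu(F,E)$ with the following property: if $\partial_wf(x)=0$ for all words of length at most $\nu$, then $\partial_wf(x)=0$ for all words. For $x\in R(g)$, analyticity then shows that $f$ vanishes near $x$ in $R(g)$.

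Let $x\in(X\cap R(g))\setminus M(g)$. Some iterated derivative of $f$ of length at most $\nu$ is non-zero at $x$. Since $f(x)=0$, a shortest one has the form $\partial_I\partial_wf$ with $\partial_wf(x)=0$. Hence $x\in R(g,\partial_wf)$, and
\[
X\cap R(g)\subseteq M(g)\cup\bigcup_{|w|<\nu}R(g,\partial_wf).
\]
The number of new tuples and their degrees are bounded in terms of $F$ and $E$. Start from the empty tuple and iterate. At length $p$ the set $R(g)$ is discrete, so $X\cap R(g)=M(g)$ and the process stops.
\end{proof}

\begin{lemma}[Hilbert functions of Noetherian sets]\label{lem:hilbert}
Let $X\subseteq\U\subseteq\R^p$ be semi-Noetherian of format at most $F$, and let $\pi$ be a coordinate projection. There is $C=C(F)$ such that the following holds for all $D$.
\begin{enumerate}
\item\label{hil:lift} If $\dim X\le k$, then $h_{\widehat X}(D)\le CD^{k-p}h_{\widehat\U}(D)$.
\item\label{hil:proj} If $\dim\pi(X)\le k$, then $h_{\pi(X)}(D)\le CD^{k-p}h_{\widehat\U}(D)$. In particular, $h_{\pi(X)}(D)\le CD^{k+r}$.
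\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to treat one non-empty piece $M\subseteq R(g_1,\dots,g_t)$ from Lemma~\ref{lem:strata}. Let $e=p-t$ be its dimension. Choose Noetherian functions $f_1,\dots,f_h$ of degree at most $D$ that are linearly independent on $M$, where $h=h_{\widehat M}(D)$.

We claim that the products $g^af_l$, for $a\in\{0,\dots,D\}^t$ and $l\in[h]$, are linearly independent on $\U$. Write a non-trivial combination as $\sum_ag^au_a$, with each $u_a$ in the span of the $f_l$. Choose $a$ with $u_a\ne0$ and $|a|$ minimal, and choose $x\in M$ with $u_a(x)\ne0$. Extend $g$ to a system of local coordinates centred at $x$. The Taylor coefficient of $g^a$ in the combination is $u_a(x)\ne0$, which proves the claim. The products have degree at most $CD$, so Lemma~\ref{lem:doubling} gives
\begin{equation}\label{eq:stratum}
h_{\widehat M}(D)\le D^{-t}h_{\widehat\U}(CD)\le CD^{e-p}h_{\widehat\U}(D).
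\end{equation}
This proves \ref{hil:lift}. It also proves \ref{hil:proj} when $e\le k$, since $h_{\pi(M)}\le h_{\widehat M}$.

Suppose that $e>k$ and $\dim\pi(X)\le k$. The rank of $\pi|_M$ is locally constant on a dense open subset of $M$. There it is at most $k$, and the fibres of $\pi|_M$ are locally manifolds of dimension at least $e-k$. For $I\subseteq[p]$ with $|I|=e-k$, let $M_I$ be the set of points of this subset at which the coordinates $x_I=(x_i)_{i\in I}$ have independent differentials along the fibre. The union of the $M_I$ is dense in $M$, so $h_{\pi(M)}\le\sum_Ih_{\pi(M_I)}$.

Let $f_1,\dots,f_h$ now be polynomials of degree at most $D$ that are independent on $\pi(M_I)$, where $h=h_{\pi(M_I)}(D)$. The functions $x_I^a\,(f_l\circ\pi)$, for $a\in\{0,\dots,D\}^I$, are independent on $M$. Indeed, suppose that $\sum_ax_I^a\,(u_a\circ\pi)=0$ on $M$. On the fibre through a point $x\in M_I$, each $u_a\circ\pi$ is constant and the values of $x_I$ fill an open set. So every $u_a$ vanishes at $\pi(x)$. Therefore
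\[
D^{e-k}h_{\pi(M_I)}(D)\le h_{\widehat M}((p+1)D).
\]
Now \ref{hil:proj} follows from Lemma~\ref{lem:doubling}, \eqref{eq:stratum} and \eqref{eq:hU}.
\end{proof}

\begin{lemma}[Algebraic approximation]\label{lem:approx}
Let $\gamma\subseteq\R^n$ have dimension at most $k$, and let $0<\delta\le1/2$. Consider two cases:
\begin{itemize}
\item $\gamma$ is sub-Pfaffian of format at most $F$, and $L(\delta)=C\log^C(1/\delta)$ with $C=C(F)$;
\item $\gamma$ belongs to an o-minimal definable family $\F$, $\eps>0$, and $L(\delta)=C(\F,\eps)\delta^{-\eps}$.
\end{itemize}
For suitable $C\ge1$ there are at most $L=L(\delta)$ polynomial maps $\R^k\to\R^n$ of degree at most $L$ with the following property. Every $x\in\gamma$ with $\|x\|\le1/\delta$ is at distance less than $\delta$ from the union $\gamma_\delta$ of their images. Moreover,
\[
h_{\gamma_\delta}(D)\le2^kL^{k+1}D^k.
\]
\end{lemma}

\begin{proof}
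Let $X\subseteq(0,1)^n$ be the image of $\gamma\cap[-1/\delta,1/\delta]^n$ under $x\mapsto(\frac12,\dots,\frac12)+\delta x/4$. Put $\eta=\delta^2/16$. It suffices to approximate $X$ to within $3\eta$.

In the Pfaffian case, $X$ is a projection of a semi-Pfaffian set whose format is bounded in terms of $F$. Choose a finite $\eta$-net of $X$, a preimage of each of its points, and a compact box in the domain containing these preimages. Apply Theorem~\ref{thm:YG}\ref{YG:BNZ} with this box, noting that the bound does not depend on the box. Replace each chart by its Taylor polynomial of degree $\ell-1$ at the centre of $(0,1)^k$. The error is at most $k^\ell/\ell!$, which is at most $\eta$ for $\ell=\lceil C\log(1/\eta)\rceil$. The three errors add up to at most $3\eta$.

In the o-minimal case, the sets $X$ form one definable family as $\gamma$ and $\delta$ vary. Apply Theorem~\ref{thm:YG}\ref{YG:PW} with a fixed $\ell>2k/\eps$. Divide $(0,1)^k$ into at most $C\eta^{-k/\ell}\le C\delta^{-\eps}$ cubes of side at most $c\eta^{1/\ell}$. On each cube, each chart is within $\eta$ of a Taylor polynomial of degree $\ell-1$.

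Finally, composing a polynomial of degree at most $D$ with one of the maps gives a polynomial of degree at most $LD$ in $k$ variables. Hence $h_{\gamma_\delta}(D)\le L(LD+1)^k$.
\end{proof}

\section{Polynomial and Noetherian Partitioning}

\subsection{Counting cells with the Hilbert function}

\begin{proof}[Proof of Theorem~\ref{thm:cells}]
We may assume that $S\ne\emptyset$. Put $h=h_S(D)\ge1$.

\emph{Upper bound.} Let $P_0\ne0$ have degree at most $D$, and let $T_0\subseteq S$ consist of $M$ points in distinct cells of $P_0$. Let $s\ge0$ be the least integer with $2^sh\ge\binom{D+n}{n}$. For $j\le s$ we construct a non-zero polynomial $P_j$ and a set $T_j$ of $2^jM$ points in distinct cells of $P_j$, such that $h_{T_j}(D)\le2^jh$.

Suppose that $j<s$ and that $P_j,T_j$ are given. Let $d_j$ be the least integer with $\binom{d_j+n}{n}>2^jh$. Then $1\le d_j\le D$, so $h_{T_j}(d_j)<\binom{d_j+n}{n}$. Hence some non-zero polynomial $f$ of degree at most $d_j$ vanishes on $T_j$. Choose a small generic vector $v$, so that for every $x\in T_j$ the point $x+v$ lies in the same cell of $P_j$ as $x$ and satisfies $f(x+v)\ne0$. Choose $\eta>0$ smaller than all the numbers $f(x+v)^2$, and set
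\[
T_{j+1}:=T_j\cup(T_j+v),\qquad P_{j+1}:=(f^2-\eta)P_j.
\]
The new factor is negative on $T_j$ and positive on $T_j+v$. So $T_{j+1}$ has $2^{j+1}M$ points, in distinct cells of $P_{j+1}$. Translation invariance and subadditivity give $h_{T_{j+1}}(D)\le2^{j+1}h$.

By the minimality of $d_j$ and of $s$,
\[
\frac{d_j^n}{n!}\le\binom{d_j-1+n}{n}\le2^jh\le2^{j+1-s}\binom{D+n}{n}.
\]
Thus $d_j\le C2^{(j-s)/n}D$, and $\deg P_s\le D+2\sum_{j<s}d_j\le CD$. Theorem~\ref{thm:MT} now gives $2^sM\le CD^n\le C2^sh$. Hence $M\le Ch$.

\emph{Lower bound.} Choose $T\subseteq S$ with $|T|=h_T(D)=h$. Then $h_{T'}(D)=|T'|$ for all $T'\subseteq T$. Put $s=\lfloor\log h\rfloor-n-3$, and suppose first that $s\ge1$. For $j\in[s]$ let
\[
d_j:=\lceil2^{(j-s)/(2n)}D\rceil,\qquad t_j:=2^{n+(s+j)/2}\le h.
\]
By Lemma~\ref{lem:doubling}, every $T'\subseteq T$ with $|T'|\ge t_j$ satisfies $h_{T'}(d_j)\ge2^j\ge2^{j-1}+1$. There are finitely many such $T'$. So a generic subspace $V_j$ of dimension $2^{j-1}+1$ in the polynomials of degree at most $d_j$ restricts injectively to all of them. In other words, each non-zero element of $V_j$ has fewer than $t_j$ zeros in $T$.

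By the ham sandwich theorem, choose non-zero $Q_j\in V_j$ successively so that $Q_j$ bisects the $2^{j-1}$ subsets of $T$ given by strict sign conditions on $Q_1,\dots,Q_{j-1}$. Each strict sign condition on $Q_1,\dots,Q_s$ then contains at most $2^{-s}h$ points of $T$. The product $Q=Q_1\cdots Q_s$ vanishes on at most $\sum_jt_j\le2^{n+s+2}\le h/2$ points of $T$. So $T$ meets at least $2^{s-1}\ge2^{-n-5}h$ strict sign conditions, and hence at least that many cells of $Q$.

Since $2^s\le h\le(D+1)^n$, we have $s\le nD$. It follows that $\deg Q\le\sum_jd_j\le AD$ for an integer $A=A(n)$. Therefore
\[
b_S(AD)\ge2^{-n-5}h_S(D).
\]
This also holds when $s<1$, because $b_S\ge1$. For $D\ge A$, apply it with $\lfloor D/A\rfloor$ in place of $D$ and use Lemma~\ref{lem:doubling}. For $D<A$, the number $h_S(D)$ is bounded and there is nothing to prove.
\end{proof}

\subsection{Proofs of the upper bounds}

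The following is Guth's equidistribution argument \cite{Gut15}, with weights, random translations and an ambient set added. The random translations are used only in Section~\ref{sec:apps}.

\begin{proposition}\label{prop:equi}
Let $\Lambda\subseteq\R^N$ be irreducible, and let $\Gamma$ be a collection of subsets of $\R^N$. Give each $\gamma\in\Gamma$ a weight $w_\gamma\ge0$ and a bounded random vector $v_\gamma$. Suppose that for each non-zero polynomial $Q$ of degree at most $D$, the expected number of cells of $Q$ meeting $\gamma+v_\gamma$ is at most $B_\gamma$. Then there is a polynomial $P$ of degree at most $D$, not identically zero on $\Lambda$, such that every cell $O$ of $P$ satisfies
\[
\sum_{\gamma\in\Gamma}w_\gamma\Pr\big[(\gamma+v_\gamma)\cap O\ne\emptyset\big]\le\frac{C(N)}{h_\Lambda(D)}\sum_{\gamma\in\Gamma}w_\gamma B_\gamma.
\]
\end{proposition}

\begin{proof}
The events are measurable, since $\{v:(\gamma+v)\cap O\ne\emptyset\}$ is open whenever $O$ is open.

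Let $A=A(N)$ be a large integer and put $E=\lfloor D/A\rfloor$. If $E=0$ or $h_\Lambda(E)<2^{N+1}$, then $h_\Lambda(D)\le C$ and we take $P=1$. Otherwise put
\[
s:=\lfloor\log h_\Lambda(E)\rfloor-N\ge1,\qquad d_j:=\lceil2^{(j-s)/N}E\rceil\quad(j\in[s]).
\]
Lemma~\ref{lem:doubling} gives $h_\Lambda(d_j)\ge2^j$ and $2^s\ge c\,h_\Lambda(D)$. Since $s\le NE$, we have $\sum_jd_j\le AE\le D$ for large $A$. Choose a space $V_j$ of polynomials of degree at most $d_j$ that has dimension $2^{j-1}+1$ and restricts injectively to $\Lambda$. Let $Y$ be the product of the unit spheres of the $V_j$. For $y=(P_1,\dots,P_s)\in Y$, the product $P_1\cdots P_s$ has degree at most $D$. By irreducibility, it does not vanish identically on $\Lambda$.

For $\sigma\in\{\pm1\}^s$ let $O_\sigma(y):=\{x:\sigma_jP_j(x)>0\text{ for all }j\}$. Put $\chi(u)=\max\{0,\min\{1,u\}\}$. For each positive integer $t$ define
\[
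I_{\sigma,t}(y):=\sum_{\gamma\in\Gamma}w_\gamma\,\E\sup_{x\in\gamma,\ \|x\|\le t}\chi\Big(t\min_j\sigma_jP_j(x+v_\gamma)\Big),
\]
where an empty supremum is $0$. This function is continuous on $Y$. The supremum is at most $1$, and it is zero unless $\gamma+v_\gamma$ meets $O_\sigma(y)$. The sets $O_\sigma(y)$ are pairwise disjoint unions of cells of $P_1\cdots P_s$. Hence
\[
\sum_\sigma I_{\sigma,t}(y)\le W:=\sum_\gamma w_\gamma B_\gamma.
\]

Apply Theorem~\ref{thm:BU} to $f_J=\sum_\sigma\big(\prod_{j\in J}\sigma_j\big)I_{\sigma,t}$. At a common zero $y_t$, all non-trivial Fourier coefficients of $\sigma\mapsto I_{\sigma,t}(y_t)$ vanish. This function is therefore constant, with value at most $2^{-s}W$. Pass to a subsequence along which $y_t\to y=(P_1,\dots,P_s)$. Whenever $\gamma+v_\gamma$ meets $O_\sigma(y)$, the corresponding supremum at $y_t$ equals $1$ for all large $t$ in the subsequence. By Fatou's lemma,
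\[
\sum_\gamma w_\gamma\Pr\big[(\gamma+v_\gamma)\cap O_\sigma(y)\ne\emptyset\big]\le2^{-s}W.
\]
Every cell of $P=P_1\cdots P_s$ lies in one of the sets $O_\sigma(y)$.
\end{proof}

Taking $v_\gamma=0$ and using Theorem~\ref{thm:cells}, we obtain the general form of our partitioning theorem.

\begin{theorem}[Weighted partitioning on an irreducible set]\label{thm:general}
Let $\Lambda\subseteq\R^N$ be irreducible, and let $\Gamma$ be a collection of subsets of $\R^N$ with weights $w_\gamma\ge0$. For every $D\ge1$ there is a polynomial of degree at most $D$, not identically zero on $\Lambda$, each of whose cells $O$ satisfies
\[
\sum_{\gamma:\ \gamma\cap O\ne\emptyset}w_\gamma\le C(N)\sum_{\gamma\in\Gamma}w_\gamma\frac{h_\gamma(D)}{h_\Lambda(D)}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:universal}\ref{univ:up} and Theorem~\ref{thm:noeth}]
Theorem~\ref{thm:universal}\ref{univ:up} is the case $\Lambda=\R^n$ of Theorem~\ref{thm:general}, with unit weights. Combining it with Lemma~\ref{lem:hilbert}\ref{hil:proj} and \eqref{eq:hU} gives Theorem~\ref{thm:noeth}\ref{noeth:poly}.

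For Theorem~\ref{thm:noeth}\ref{noeth:func}, apply Theorem~\ref{thm:general} to the sets $\widehat\gamma$, with $\Lambda=\widehat\U$ and unit weights. Let $P$ be the resulting polynomial and put $f(x)=P(x,\vec q(x))$. Then $f\not\equiv0$, and each connected component of $\U\setminus Z(f)$ lifts into a single cell of $P$. By Lemma~\ref{lem:hilbert}\ref{hil:lift}, we have $h_{\widehat\gamma}(D)/h_{\widehat\U}(D)\le CD^{k-n}$. If $|\gamma|\le F$, then $h_{\widehat\gamma}(D)\le F$, and \eqref{eq:hU} bounds the ratio by $CD^{-n-\tau}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
For $j\ge1$, let $\gamma^{(j)}:=\gamma_{2^{-j}}$ and $L_j:=L(2^{-j})$ be given by Lemma~\ref{lem:approx}. Form a weighted collection as follows. For each $\gamma\in\Gamma$ and $1\le j\le D^n$, include $\gamma^{(j)}$ with weight $j^{-2}L_j^{-k-1}$. In the Pfaffian case, also include $\gamma$ itself with weight $D^{-r}$. By Lemmas~\ref{lem:hilbert} and~\ref{lem:approx}, the weighted sum of the Hilbert functions is at most $C|\Gamma|D^k$.

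Theorem~\ref{thm:general}, with $\Lambda=\R^n$, gives a polynomial $P$ such that each cell $O$ meets sets of total weight at most $C|\Gamma|D^{k-n}$. Considering the sets of weight $D^{-r}$ proves \ref{core:thin}.

Given $\delta$, put $j=\lceil\log(1/\delta)\rceil$. Suppose that $x\in\gamma\cap O^\delta$. The ball of radius $\delta$ about $x$ lies in $O$ and meets $\gamma^{(j)}$. So if $j\le D^n$, at most
\[
Cj^2L_j^{k+1}|\Gamma|D^{k-n}
\]
members of $\Gamma$ meet $O^\delta$. If $j>D^n$, the same bound holds because it exceeds $|\Gamma|$. In the Pfaffian case, $j^2L_j^{k+1}\le C\log^C(1/\delta)$. In the o-minimal case we use Lemma~\ref{lem:approx} with $\eps/(k+2)$, and then $j^2L_j^{k+1}\le C\delta^{-\eps}$.
\end{proof}

\subsection{Proofs of the lower bounds}

The next lemma is a converse to Proposition~\ref{prop:equi}. A single polynomial with many cells along $S$ prevents every polynomial from partitioning a cluster of translates of $S$ well.

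\begin{lemma}\label{lem:converse}
Let $Q\ne0$ have degree at most $AD$, and let $x_1,\dots,x_M\in S\subseteq\R^n$ lie in the $\rho$-cores of distinct cells of $Q$. Let $G\ge C_0D$ be an integer, where $C_0=C_0(n)$ is a sufficiently large integer. Put
\[
\delta:=\frac{\rho}{4G},\qquad V:=\{4\delta u:u\in[G]^n\},\qquad\Gamma:=\{S+v:v\in V\}.
\]
Then every non-zero polynomial $P$ of degree at most $D$ has a $\delta$-core meeting at least $c(n,A)MD^{-n}|\Gamma|$ members of $\Gamma$.
\end{lemma}

\begin{proof}
Fix $i$, and suppose that $m$ points of $x_i+V$ lie within distance $\delta$ of $Z(P)$. The open cubes of side $2\delta$ centred at these points are disjoint. They lie in $x_i+[0,2\rho]^n$ and within distance $2\delta$ of $Z(P)$. Theorem~\ref{thm:wongkew} gives $m\le CDG^{n-1}$, which is at most $|V|/2$ for large $C_0$. All points of $x_i+V$ have norm at most $1/\rho+\rho\le1/\delta$. So at least half of them lie in $\delta$-cores of $P$.

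Suppose that each $\delta$-core meets at most $K$ members of $\Gamma$. Then each contains at most $K$ points of $x_i+V$, so $x_i+V$ meets at least $|V|/(2K)$ cells of $P$. The sets $x_i+V$, for $i\in[M]$, lie in distinct cells of $Q$. Hence $PQ$ has at least $M|V|/(2K)$ cells. By Theorem~\ref{thm:MT}, this number is at most $C(n,A)D^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}\ref{univ:low}]
By Theorem~\ref{thm:cells}, the set $S$ has at least $c\,h_S(D)$ points in distinct cells of some polynomial of degree at most $D$. They lie in the $\rho$-cores for small $\rho$. Apply Lemma~\ref{lem:converse} with any large $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\lambda_1,\dots,\lambda_r\in\R$ be linearly independent over $\Q$. The functions $q_j=e^{\lambda_jx_1}$ form a Pfaffian chain on $\R^n$ of chain-degree $1$.

\ref{sharp:poly} Let
\[
S:=\{x:\ x_{k+j}=e^{\lambda_jx_1}\ \text{for }j\in[r],\quad x_i=0\ \text{for }i>k+r\}.
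\]
Every translate of $S$ is defined by $n-k$ equations of degree $1$ over $\vec q$. The functions $t^ae^{\lambda t}$, for distinct pairs $(a,\lambda)$, are linearly independent. So no non-zero polynomial in $x_1,\dots,x_{k+r}$ vanishes on $S$, and $h_S(D)=\binom{D+k+r}{k+r}$. Apply Theorem~\ref{thm:universal}\ref{univ:low}.

\ref{sharp:func} Take the flats $\R^k\times\{u\}$ with $u\in[G]^{n-k}$ and $G\ge2D$. Given $f$, choose $x'\in\R^k$ with $f(x',\cdot)\not\equiv0$. This function is a polynomial of degree at most $D$ on $\R^{n-k}$. It vanishes at no more than $DG^{n-k-1}\le|\Gamma|/2$ points of the grid, and it has at most $CD^{n-k}$ cells. One of these cells therefore contains at least $c|\Gamma|D^{k-n}$ grid points. Its product with $\{x'\}$ lies in one connected component of $\{f\ne0\}$.

\ref{sharp:log} Use the set $S$ above with $r=1$ and $q_1=2^{x_1}$. List the functions $t^a2^{bt}$, for integers $a,b\ge0$, in order of increasing $a+b$. The first $m$ of them have $a+b\le\sqrt{2m}$, and for each $b$ the exponents $a$ that occur form an initial segment. By the usual Rolle argument for exponential polynomials, a non-trivial combination of these $m$ functions has at most $m-1$ real zeros, counted with multiplicity.

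Put $s=\lceil2\log D\rceil$. For $j\in[s]$, choose a non-trivial combination $Q_j(t,2^t)$ of the first $2^j$ functions that vanishes at the $2^j-1$ multiples of $2^{s+1-j}$ in $(0,2^{s+1})$. These are all its zeros, and they are simple. The linear system for its coefficients has size at most $2D^2$ and integer entries at most $2^{D^C}$. By Cramer's rule, we may take the coefficients of $Q_j$ to be integers of absolute value at most $2^{D^C}$.

Given two distinct odd integers in $(0,2^{s+1})$, take the least $j$ for which a multiple of $2^{s+1-j}$ lies between them. There is exactly one such multiple, so $Q_j(t,2^t)$ has opposite signs at the two integers. Now let
\[
Q(x):=\prod_{j=1}^sQ_j(x_1,x_{k+1})\cdot\prod_{i=2}^k\prod_{l=1}^D(x_i-2l),
\]
which has degree at most $CD$. Consider the points of $S$ at which $x_1$ is an odd integer in $(0,2^{s+1})$ and $x_2,\dots,x_k$ are odd integers in $(0,2D)$. There are at least $D^{k+1}$ of them, and they lie in distinct cells of $Q$.

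These points have integer coordinates, so $|Q|\ge1$ at each of them. Their norms are at most $2^{D^C}$, and so is the gradient of $Q$ within distance $1$ of them. Hence they lie in $\rho$-cores with $\rho=2^{-D^{C_1}}$, for some $C_1=C_1(n)\ge1$. Apply Lemma~\ref{lem:converse} with $G=C_0D$. Every $P$ has a $\delta$-core meeting at least $cD\cdot|\Gamma|D^{k-n}$ members, and $D\le\log(1/\delta)\le D^C$. Repeating all members equally often makes $|\Gamma|$ as large as we wish.
\end{proof}

\begin{remark}
By Theorem~\ref{thm:cells}, the set $S$ in part \ref{sharp:poly} meets at least $cD^{k+r}$ cells of some polynomial of degree at most $D$. So for $k\ge1$ and $k+r\le n$, the bound $O(D^{k+r})$ of \cite[Theorem 1.6]{LNV} on the number of connected components of $S\setminus Z(P)$ is tight, even for polynomials $P$. Its tightness was left open in \cite[Remark 1.7]{LNV}.
\end{remark}

\section{Applications}\label{sec:apps}

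\subsection{The Partitioning Exponent of a Class of Sets}

Let $\F$ be a non-empty class of non-empty subsets of $\R^n$. Define $\kappa(\F)$ to be the least integer $\kappa\ge0$ with the following property: for some $E$, every member of $\F$ lies in a set $Z(Q)$ with $\deg Q\le E$ and $\dim Z(Q)\le\kappa$. We allow $Q=0$, so $\kappa(\F)\le n$.

\begin{corollary}\label{cor:exponent}
Let $\F$ be closed under translations, let $\kappa=\kappa(\F)$, and let $D\ge1$. Every collection $\Gamma$ drawn from $\F$ admits a non-zero polynomial of degree at most $D$ whose cells each meet at most $C(\F)|\Gamma|D^{\kappa-n}$ members. For some arbitrarily large $\Gamma$ drawn from $\F$, every such polynomial has a cell meeting at least $c(n)|\Gamma|D^{\kappa-n}$ members, and so does every other non-zero polynomial of degree at most $D$.
\end{corollary}

\begin{corollary}\label{cor:omin}
Suppose that an o-minimal structure defines a set that is not semi-algebraic. Then for some $n$ it defines a set $S\subseteq\R^n$ with $\dim S<n$ and the following property. For every $D$ there are arbitrarily large collections $\Gamma$ of translates of $S$ such that every non-zero polynomial of degree at most $D$ has a cell meeting at least $c(n)|\Gamma|$ members.
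\end{corollary}

\subsection{Perturbed Collections}

\begin{theorem}\label{thm:random}
Let $\Gamma$ be as in either case of Theorem~\ref{thm:core}, with all members contained in $[-1,1]^n$. Let $0<\delta\le1/2$, and let $v_\gamma$, for $\gamma\in\Gamma$, be independent and uniform in $[-\delta,\delta]^n$. For every $D\ge1$ there is a non-zero polynomial of degree at most $D$, chosen in advance of the $v_\gamma$, with the following property. With probability at least $1-\delta$, each of its cells meets at most
\[
\Theta\cdot\left(1+\frac{|\Gamma|}{D^{n-k}}\right)
\]
of the sets $\gamma+v_\gamma$. Here $\Theta=C\log^C(D/\delta)$ with $C=C(F)$ in the Pfaffian case, and $\Theta=C(\F,\eps)(D/\delta)^\eps$ in the o-minimal case.
\end{theorem}

\subsection{Discussion}

\subsubsection{Finite sets and algebraic independence}
A zero-dimensional semi-Pfaffian set of bounded format has boundedly many points \cite{Kho}, and $h_\gamma(D)\le|\gamma|$. So Theorems~\ref{thm:universal} and~\ref{thm:noeth} also cover the case $k=0$ of Theorem~\ref{thm:LNV}. For the exponent $n+r$ there, independence must be understood over $\R(x)$, that is, as $\tau=r$. Independence over $\R$ is not enough, as the chain $q_1=x_1$ shows.

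\subsubsection{What remains open}
Theorem~\ref{thm:sharp} shows that a power of $\log(1/\delta)$ is necessary in Theorem~\ref{thm:core}, but we do not determine the best power. Our lower bounds also concern only polynomials and functions over a prescribed chain. They do not exclude a partition by other definable walls, of complexity bounded in terms of $D$ and the family, into $O(D^n)$ entire cells that each meet $O(|\Gamma|D^{k-n})$ members. For plane curves, the cutting lemma of Chernikov, Galvin and Starchenko \cite{CGS} is a result of this kind. We do not prove such a statement here, even for curves in $\R^3$.

\subsection{Proofs of Corollary~\ref{cor:exponent}, Corollary~\ref{cor:omin} and Theorem~\ref{thm:random}}

\begin{proof}[Proof of Corollary~\ref{cor:exponent}]
Lemma~\ref{lem:hilbert}, applied to the sets $Z(Q)$ with the empty chain, gives $h_\gamma(D)\le C(\F)D^\kappa$ for all $\gamma\in\F$. The upper bound follows from Theorem~\ref{thm:universal}\ref{univ:up}.

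By Theorem~\ref{thm:universal}\ref{univ:low}, it remains to find $\gamma\in\F$ with $h_\gamma(D)\ge\binom{D+\kappa}{\kappa}$. This is clear for $\kappa=0$. Suppose that $\kappa\ge1$ and that there is no such $\gamma$. Then for each $\gamma\in\F$ and each choice of $\kappa$ coordinates, some non-zero polynomial of degree at most $D$ in those coordinates vanishes on $\gamma$. Let $Q$ be the sum of the squares of these polynomials. A $\kappa$-dimensional manifold has a projection to some $\kappa$ coordinates with non-empty interior, so $\dim Z(Q)<\kappa$. Since $\gamma\subseteq Z(Q)$ and $\deg Q\le2D$, this contradicts the definition of $\kappa$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:omin}]
Let $X$ be a definable set that is not semi-algebraic and has the least possible dimension $k$. Suppose that $X$ lies in a real algebraic set $V$ of dimension $k$. The boundary $B$ of $X$ in $V$ is definable and has dimension less than $k$ \cite[Chapter 4, \S1]{vdD}. So $B$ and $X\cap B$ are semi-algebraic. The set $X\setminus B$ is a union of connected components of $V\setminus B$, and is also semi-algebraic. This is a contradiction.

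Hence $X$ lies in no such $V$. By the sum of squares argument in the previous proof, there are $k+1$ coordinates that satisfy no non-trivial polynomial relation on $X$. Let $S\subseteq\R^{k+1}$ be the projection of $X$ to these coordinates, and put $n=k+1$. Then $\dim S<n$ and $h_S(D)=\binom{D+n}{n}$ for all $D$. Apply Theorem~\ref{thm:universal}\ref{univ:low}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Put $\eta=\delta D^{-2n}$, and let $\gamma_\eta$ and $L=L(\eta)$ be given by Lemma~\ref{lem:approx}. For $0\le i\le n$ let $K_i:=(-\eta,\eta)^i\times\{0\}^{n-i}$. Then $\gamma\subseteq\gamma_\eta+K_n$.

Fix $\gamma$ and a non-zero polynomial $Q$ of degree at most $D$. Let $N_i(v)$ be the number of cells of $Q$ that meet $\gamma_\eta+K_i+v$. By Theorem~\ref{thm:cells}, $N_0(v)\le CL^{k+1}D^k$ for all $v$. We compare $N_i$ with $N_{i-1}$.

Fix all coordinates of $v$ except $t=v_i$. For a cell $O$ of $Q$, let $A_O$ be the set of $t\in\R$ for which $\gamma_\eta+K_{i-1}+v$ meets $O$. For each of the polynomial maps $\phi$ defining $\gamma_\eta$, consider
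\[
\{(u,z,t)\in\R^k\times K_{i-1}\times\R:\ Q(\phi(u)+z+v)\ne0\}.
\]
If this set is non-empty, it is a union of cells of the polynomial $Q(\phi(u)+z+v)\prod_{l<i}(\eta^2-z_l^2)$, which has at most $2n$ variables. So it has at most $C(LD)^{2n}$ connected components. Each component is mapped into one cell of $Q$ by $(u,z,t)\mapsto\phi(u)+z+v$, and projects to an interval on the $t$-axis. Hence the sets $A_O$, taken over all $O$, consist of at most $CL(LD)^{2n}$ intervals in total.

The set $\gamma_\eta+K_i+v$ meets $O$ exactly when $t\in A_O+(-\eta,\eta)$. This lengthens each interval by at most $2\eta$. Therefore
\[
\E N_i(v_\gamma)-\E N_{i-1}(v_\gamma)\le CL(LD)^{2n}\,\frac{\eta}{\delta}=CL^{2n+1}.
\]
Summing over $i$, the expected number of cells of $Q$ meeting $\gamma+v_\gamma$ is at most $CL^{2n+1}D^k$.

Apply Proposition~\ref{prop:equi} with $\Lambda=\R^n$ and unit weights. For each cell of the resulting polynomial, the number $X$ of translated sets that meet it has mean at most $\mu:=CL^{2n+1}|\Gamma|D^{k-n}$. Since $X$ is a sum of independent indicators, Chernoff's inequality gives $\Pr[X\ge a]\le2^{-a}$ for $a\ge6\mu$. Take $a=6\mu+\log(CD^n/\delta)$ and sum over the at most $CD^n$ cells. The stated values of $\Theta$ follow from Lemma~\ref{lem:approx}, which in the o-minimal case we apply with $\eps/(2n+1)^2$.
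\end{proof}

\end{document}
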